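\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{problem}[equation]{Problem}

\newcommand{\fg}{{\mathfrak{g}}}
\newcommand{\fm}{{\mathfrak{m}}}
\newcommand{\cM}{{}_cM}
\newcommand{\cG}{{}_cG}
\newcommand{\rM}{{}^r\!M}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Path Spaces of $G$-Manifold Reductions and Resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that reducing a $G$-manifold by a $p$-toral subgroup of its principal isotropy group preserves the mod $p$ Morse theory of paths from a principal orbit to a point, apart from the grading. We use this to determine in which characteristics cores and resolutions preserve ellipticity.
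\end{abstract}

\maketitle

Let a compact Lie group $G$ act isometrically on a closed manifold $M$, with principal isotropy group $H$ and principal part $M_o$. The \textit{core} $\cM$ is the closure of $(M_o)^H$. It carries an action of $\cG=N(H)/H$, and the \textit{resolution} of $M$ is $\rM=\cM\times_{\cG}G/H$. Grove and Searle \cite{GS} proved that these three manifolds have the same orbit space, and that $\rM$ has the same core as $M$. They left two questions. The first, on singular orbits in positive curvature, is covered by Wilking's isotropy lemma \cite{Wil}. The second asks whether $\cM$ and $\rM$ are elliptic exactly when $M$ is.

We show that the three manifolds share much more than an orbit space. Let $P$ be the space of paths from a principal orbit to a generic point of $(M_o)^H$, and $P^a$ the part with energy at most $a$. For $L\subset H$, let $P_L$ consist of the paths that lie in $M^L$. Our main result, Theorem \ref{main}, says that if $L$ is an extension of a finite $p$-group by a torus, then the maps
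\[
H_*(P^a;\F_p)\to H_*(P^b;\F_p)\quad\text{and}\quad H_*(P_L^a;\F_p)\to H_*(P_L^b;\F_p)
\]
have the same rank for all $a\le b\le\infty$. In particular, the Smith inequality is always an equality here. Nothing is assumed about the action.

For $p=2$ the same conclusion holds for the core and the resolution, unless $M/G$ has a boundary face of one special quaternionic type (Theorem \ref{core}). Such a face cannot occur if $H$ is connected, or if $H/H_0$ is a $2$-group. Without such faces, and for finite fundamental groups, $M$, $\cM$ and $\rM$ are simultaneously $\F_2$-elliptic (Theorem \ref{ell}). In every other characteristic both implications in the question of \cite{GS} are false, already for $G=SO(5)$ and $H=SO(3)$. If ellipticity is required over all fields, as in \cite{FHT}, there are counterexamples in which $M$, or its core, is a homotopy sphere (Theorem \ref{ex}).

The closest earlier results concern the case where the energy is a perfect Morse function. Gorodski and Thorbergsson \cite{GT}, and Biliotti and Gorodski \cite{BG}, used the Smith inequality to lift perfectness from a reduction, in the spirit of \cite{Du}. Wiesendorf \cite{Wie} proved that mod $2$ perfectness for all orbits depends only on $M/G$. Khalili Samani and Radeschi \cite{KR2} deduced rational ellipticity of $M$ from zero entropy of another manifold with the same quotient. Mendes, Minuzzo and Radeschi \cite{MMR} then showed, using polar actions with hyperbolic sections, that rational ellipticity is not determined by the quotient. Our counterexamples differ from theirs in having simply connected cores.

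The proof plays two inequalities against each other. Both compare the numbers of times that two cancelling geodesics meet singular orbits. One comes from equivariant cohomology. The opposite one, proved in Section 1, comes from a Hamiltonian deformation modelled on symplectic inflation \cite{LM}. We do not know whether the exception for quaternionic faces is needed, and return to this at the end.

\section{The crossing numbers of a reduction}

Throughout, $M/G$ is connected, but $M$ need not be. Let $W_z$ be the normal space to $Gz$ at $z$. Its vectors, and the geodesics they generate, are called \textit{horizontal}. A horizontal geodesic is perpendicular to every orbit it meets, and $G_z$ acts trivially on $W_z$ exactly when $z\in M_o$.

Fix a principal orbit $O$ and a point $y\in M_o$ with $G_y=H$. For a closed subgroup $L\subset H$, let $P_L$ be the manifold of $H^1$-paths $[0,1]\to M^L$ from $O^L$ to $y$, with energy $E=\frac12\int|\dot\gamma|^2$. We write $P$ when $L$ is trivial.

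All the spaces $P_L$ have the same critical points, namely the horizontal geodesics from $O$ to $y$. Indeed, $W_z$ is also the normal space of $O^L$ in $M^L$, and $H$ fixes every horizontal geodesic through $y$. For almost every $y$ these critical points are nondegenerate, by Sard's theorem. For almost every $y$ they also have distinct energies, since the gradient of $E(\gamma)$ with respect to $y$ is $\dot\gamma(1)$. We fix such a $y$, number the critical points $\gamma_1,\gamma_2,\dots$ by increasing energy, and write $\ind_L$ for the index in $P_L$.

We recall the normal form of a Morse complex over a field $\F$ from \cite{Ba}. Consider a sublevel of a Morse function $f$ with distinct critical values, and order its critical points $c_1,\dots,c_m$ by value. The boundary matrix is strictly upper triangular, and is well defined up to conjugation by upper triangular matrices. It is conjugate in this way to a unique matrix of zeros and ones with at most one $1$ in each row and column. We call $(c_i,c_j)$ a \textit{pair} if the $(i,j)$ entry is $1$. Equivalently, columns $i$ and $j$ cancel in the spectral sequence of the filtration by sublevels. The rank of $H_*(f\le a)\to H_*(f\le b)$ is the number of critical points in $\{f\le a\}$ that belong to no pair contained in $\{f\le b\}$.

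For the rest of this section, fix closed subgroups $L\subset L'\subset H$. Let $N$ be the component of $M^{L'}$ through $y$. Let $\nu$ be its normal bundle in $M^L$, a parallel bundle of some rank $r$. Choose a bi-invariant metric on $G$, and let $\fm$ be the orthogonal complement of $\fg^{L'}$ in $\fg^L$. The action fields $\eta^*$ define maps
\[
A_z:\fm\to\nu_z,\qquad A_z\eta=\eta^*(z),\qquad z\in N.
\]
Averaging over $L$ and over $L'$ shows that the image of $A_z$ is $\nu_z\cap T_zGz$. Hence its cokernel has dimension $\dim W_z^L-\dim W_z^{L'}$. In particular $A_z$ is onto for $z\in M_o$.

For a horizontal geodesic $\gamma$ in $N$ with both ends in $M_o$, define the \textit{crossing number}
\[
k(\gamma)=\sum_t\big(\dim W_{\gamma(t)}^L-\dim W_{\gamma(t)}^{L'}\big).
\]
This is a relative version of the crossing number in \cite{LT}. We put $k_i=k(\gamma_i)$.

\begin{lemma}\label{index}
$\ind_L\gamma_i=\ind_{L'}\gamma_i+k_i$.
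\end{lemma}

\begin{proof}
The curvature operator along $\gamma_i$ and the shape operator of $O$ commute with $H$. So the index form on $P_L$ splits according to $TN\oplus\nu$. The $O$-Jacobi fields with values in $\nu$ form an $r$-dimensional space. Since $A_{\gamma_i(0)}$ is onto, they are the fields $\eta^*\circ\gamma_i$ with $\eta\in\fm$. The claim is now the Morse index theorem.
\end{proof}

We next express $k$ as a winding number. Identify $TN$ with $T^*N$, and let $\cH\subset TN$ be the set of horizontal vectors. The identity component $K$ of the centralizer of $L'$ acts on $N$. By averaging over $L'$, we see that $\cH$ is the zero set of the moment map of $K$. For $\xi\in T_zN$ put
\[
B_\xi\eta=\nabla_\xi\eta^*,\qquad Z=A_z+iB_\xi,\qquad D(\xi)=\det(ZZ^t),
\]
where $t$ is the complex linear transpose. The function $D:TN\to\mathbb C$ is smooth and $K$-invariant. On $\{D\ne0\}$ we have the closed form $\beta=\frac12\operatorname{Im}(dD/D)$. A \textit{phase} on a subset of $\{D\neq0\}$ is a continuous function $\theta$ with $e^{2i\theta}=D/|D|$.

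For $\xi\in\cH$ we have $\langle B\eta,A\zeta\rangle-\langle A\eta,B\zeta\rangle=\langle[\eta^*,\zeta^*],\xi\rangle=0$. Therefore
\[
|Z\eta|^2=|A\eta|^2+|B\eta|^2\qquad\text{for all }\eta\in\fm\otimes\mathbb C.
\]
Thus $\ker Z$ is the complexification of $\ker A\cap\ker B$, and $D(\xi)\ne0$ exactly when this space has codimension $r$. In that case the right inverse $Z^{-1}:=Z^t(ZZ^t)^{-1}$ satisfies
\begin{equation}\label{bound}
\|AZ^{-1}\|\le1,\qquad\|BZ^{-1}\|\le1.
\end{equation}
Since action fields are Jacobi fields, $\cH^*=\cH\cap\{D\ne0\}$ is invariant under the geodesic flow. It is also invariant under positive scalings.

If $\xi\in\cH$ and $A$ is onto, then $B=SA$ with $S$ symmetric, and $D=\det(1+iS)^2\det(AA^t)$. So $\xi\in\cH^*$, and $\theta_0=\tr\arctan S$ is a phase on the set of such vectors.

Along a horizontal geodesic, $S$ is the Riccati operator of a self-adjoint family of Jacobi fields. At a time $t_0$ where $A$ has a cokernel of dimension $l$, exactly $l$ eigenvalues of $S$ behave like $1/(t-t_0)$, and the others are continuous. So $\theta_0$ jumps by $l\pi$. For a horizontal geodesic with ends in $M_o$ this gives
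\begin{equation}\label{wind}
\int_{\dot\gamma}\beta=\theta_0(\dot\gamma(1))-\theta_0(\dot\gamma(0))-\pi k(\gamma).
\end{equation}

For a closed $1$-form $\alpha$, let $X_\alpha$ be its Hamiltonian vector field, with the convention $\dot q=\partial_ph$, $\dot p=-\partial_qh$ for $\alpha=dh$. Let $X$ be the geodesic spray. The key point is that $X_\beta$ cannot drive a horizontal vector into $\{D=0\}$.

\begin{lemma}\label{est}
There is a constant $C$ such that on $\cH^*$,
\[
|\beta(X)|\le C(1+|\xi|^2)\qquad\text{and}\qquad X_\beta\log|D|\ge-C|\xi|^2.
\]
\end{lemma}

\begin{proof}
We have $\frac12\,dD/D=\tr(\nabla Z\cdot Z^{-1})$. For $w\in T_zN$, let $w'$ be the lift of $w$ to $T_\xi TN$ given by the Levi-Civita connection, and $w''$ its lift tangent to the fiber. The Killing equation $\nabla^2_{w,\xi}\eta^*=R(w,\eta^*)\xi$ gives
\[
\nabla_{w'}Z=B_w+iR(w,A\,\cdot)\xi,\qquad\nabla_{w''}Z=iB_w.
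\]
Put $c(w)=\tr(B_wZ^{-1})$ and $e(w)=i\tr\big(R(w,AZ^{-1}\cdot)\xi\big)$. Then $\frac12\,dD/D$ takes the value $c(w)+e(w)$ on $w'$, and $ic(w)$ on $w''$. By \eqref{bound}, $|e|\le C|\xi|$ and $|c(\xi)|\le r$. The first estimate follows, as $X=\xi'$.

Viewing $c$ and $e$ as complex vectors, we also get $X_\beta=(\operatorname{Re}c)'-(\operatorname{Im}(c+e))''$. Hence
\[
\tfrac12X_\beta\log|D|=\langle\operatorname{Re}(c+e),\operatorname{Re}c\rangle+\langle\operatorname{Im}c,\operatorname{Im}(c+e)\rangle\ge|c|^2-|c||e|\ge-\tfrac14|e|^2.\qedhere
\]
\end{proof}

Fix $T>0$ that is not the length of a critical point, and let $\gamma_1,\dots,\gamma_m$ be the critical points shorter than $T$. Choose a smooth convex function $g:(-\infty,T^2/2)\to\R$ that is the identity near $(-\infty,E(\gamma_m)]$ and tends to $\infty$ at $T^2/2$. Let $\cL\subset\cH^*$ be the set of vectors $g'(E(\gamma))\,\dot\gamma(1)$, where $\gamma:[0,1]\to N$ runs over the horizontal geodesics of length less than $T$ that start on $O$. This is a properly embedded Lagrangian submanifold of $TN$. It meets $T_yN$ transversally, in the points $\dot\gamma_1(1),\dots,\dot\gamma_m(1)$.

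\begin{lemma}\label{flow}
For every $\Lambda>0$ there is a compactly supported Hamiltonian $h_\lambda$ on $TN$, $0\le\lambda\le\Lambda$, whose flow $\psi_\lambda$ has the following properties. Over a neighborhood of $y$, the submanifolds $\psi_\lambda(\cL)$ and $\cL$ coincide. Each $\dot\gamma_i(1)$ is fixed, and $h_\lambda(\dot\gamma_i(1))=-\pi k_i$.
\end{lemma}

\begin{proof}
For $\xi\in\cL$, rescale the speed of the corresponding geodesic so that its final velocity is $\xi$. Let $\Theta(\xi)$ be $\theta_0$ of its initial velocity plus the integral of $\beta$ along it. This is a phase on $\cL$.

For $\xi\ne0$ put $b(\xi)=\exp(-T\xi/|\xi|)$. The same recipe, applied to the geodesic from $b(\xi)$, defines a phase $\theta_1$ on the horizontal vectors with $b(\xi)\in M_o$. We consider $\theta_0$ over $M_o$ only. The domains of $\theta_0$ and $\theta_1$ are then submanifolds of $TN$, so both extend as phases to open neighborhoods.

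Let $\chi_0$ be a $G$-invariant cutoff function of the foot point, equal to $1$ near $Gy$. Let $\chi_1(\xi)=\chi'(|\xi|)\chi''(b(\xi))$. Here $\chi'$ vanishes on $[0,1]$ and is $1$ on $[2,\infty)$, and $\chi''$ is a $G$-invariant cutoff function equal to $1$ near $O$. We take $\chi_0$ and $\chi''$ with supports in thin tubes inside $M_o$. No horizontal geodesic of length $T$ joins $O$ to $Gy$. So for thin enough tubes, the supports of $\chi_0$ and $\chi_1$ have no common point in $\cH$. The form
\[
\alpha=\beta-d(\chi_0\theta_0)-d(\chi_1\theta_1)
\]
is defined and closed near $\cH^*$. It annihilates the action fields of $K$, so $X_\alpha$ preserves the moment map, and hence $\cH$.

We claim that the flow of $X_\alpha$ on $\cH^*$ exists for all positive times. The function $\theta_0$ is bounded. By Lemma \ref{est}, $|\theta_1|\le C|\xi|$ for $|\xi|\ge1$, since the integral defining it is over a time $T/|\xi|$. Also $|X\chi_j|\le C|\xi|$. Hence
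\[
\big|X_\alpha(\tfrac12|\xi|^2)\big|=|\alpha(X)|\le C(1+|\xi|^2),
\]
and $|\xi|$ stays bounded in finite time. The sets $\cH\cap\operatorname{supp}\chi_j$ are closed in $TN$ and contained in $\cH^*$. So $(X_\alpha-X_\beta)\log|D|$ is bounded on bounded subsets of $\cH^*$. By Lemma \ref{est}, $|D|$ stays bounded away from $0$ in finite positive time. Thus trajectories remain in compact subsets of $\cH^*$, which proves the claim.

Let $j_\lambda$ be the restriction of this flow to $\cL$. The flow preserves $\alpha$, so $j_\lambda^*\alpha=d\Theta'$, where $\Theta'=\Theta-\chi_0\theta_0-\chi_1\theta_1$. If $\xi\in\cL$ is long enough, its geodesic has length close to $T$. Then $\chi_1=1$ and $\chi_0=0$ near $\xi$, and $\theta_1(\xi)=\Theta(\xi)$. Thus, outside a compact subset of $\cL$, the function $\Theta'$ vanishes and $j_\lambda$ is the inclusion. In particular $j_\lambda$ is a proper embedding.

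We can therefore choose compactly supported functions $h_\lambda$, smooth in $\lambda$, with $h_\lambda\circ j_\lambda=\Theta'$ and $dh_\lambda=\alpha$ at the points of $j_\lambda(\cL)$. Then $\psi_\lambda|_{\cL}=j_\lambda$. The field $X_\alpha$ vanishes at all horizontal vectors over a neighborhood of $y$, so no trajectory enters or leaves that set. Finally $\Theta'(\dot\gamma_i(1))=-\pi k_i$ by \eqref{wind}.
\end{proof}

We turn this isotopy into a family of Morse functions by the generating function method of Chaperon, Sikorav and Chekanov (cf. \cite{Si}, \cite{Bru}).

\begin{lemma}\label{gen}
There are a closed manifold $Y$, a number $R'$, and a smooth family of functions $f_\lambda$ on $Y\times\R^e$, $0\le\lambda\le\Lambda$, with the following properties. They differ from a fixed nondegenerate quadratic form on $\R^e$ by $C^1$-bounded functions. The sublevel $\{f_\lambda\le R'\}$ contains exactly $m$ critical points $c_i(\lambda)$. These are nondegenerate, depend smoothly on $\lambda$, and satisfy
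\[
f_\lambda(c_i(\lambda))=E(\gamma_i)+\pi\lambda k_i<R'.
\]
Their pairs for $f_0$ are the pairs of $\gamma_1,\dots,\gamma_m$ in $P_{L'}$.
\end{lemma}

\begin{proof}
Take $\delta$ less than the injectivity radius of $N$, and $n$ with $n\delta^2>T^2$. Let $\rho$ be a smooth function on $N\times N$ that equals the squared distance where that is at most $\delta^2$, and exceeds $\delta^2$ elsewhere. For $x=(x_0,\dots,x_{n-1})$ in $Y=(O\cap N)\times N^{n-1}$ and $x_n=q\in N$, put $F(q,x)=\frac n2\sum\rho(x_{i-1},x_i)$. Below $T^2/2$, the function $F(y,\cdot)$ is the usual broken geodesic model of $E$ on $P_{L'}$.

For large $R$, let $F_R=g_R\circ F$, where $g_R:\R\to\R$ is smooth, increasing, and equal to $g$ wherever $g\le R$. Then $(q,x)\mapsto\partial_qF_R$ identifies $\{\partial_xF_R=0,\ F_R<R\}$ with an open subset of $\cL$.

Embed $N$ in $\R^d$ and extend $F_R$ to a compactly supported function on $\R^d\times Y$. Extend $h_\lambda$ to $T^*\R^d$ as $\chi(q)h_\lambda(\bar q,\bar p)$. Here $\chi$ is a cutoff function in a tube about $N$, $\bar q$ is the nearest point of $N$, and $\bar p$ is the projection of $p$ to $T_{\bar q}N$. The extended flow is complete, preserves $T^*\R^d|_N$, and covers $\psi_\lambda$ there. Cut the Hamiltonian off for large $|p|$, beyond all trajectories that start at covectors $\partial_qF_R$.

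Write the time $\lambda$ map as a product of a fixed number of $C^1$-small factors, depending smoothly on $\lambda$ and trivial for $\lambda=0$. Each factor $(q,p)\mapsto(q',p')$ is given by $q=q'+\partial_ps$ and $p'=p+\partial_{q'}s$, for a compactly supported function $s(q',p)$. Starting from $F_R$, we replace for each factor the current function $\Phi(q;x)$ by
\[
\Phi(q+v;x)-\langle p,v\rangle+s(q,p),
\]
with new fiber variables $v,p\in\R^d$. This preserves the fiberwise critical set, and moves its covectors by the factor. It changes the values by the action $\int(p\,dq-h\,d\lambda)$ of their trajectories. At the end we put $q=y$, and call the result $f_\lambda$.

The critical points of $f_\lambda$ thus correspond to the points $(q,x)\in N\times Y$ with $\partial_xF_R=0$ and $\psi_\lambda(\partial_qF_R)\in T_yN$. The actions of all trajectories of $\psi_\lambda$ are bounded by a constant $C$ that does not depend on $R$. So the critical points with value at most $R'=R-C-1$ come from $\cL$. For large $R$, Lemma \ref{flow} shows that they correspond to the $\dot\gamma_i(1)$ and have the stated values. They are nondegenerate because $\psi_\lambda(\cL)$ is transversal to $T_yN$.

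Finally, $f_0=F_R(y+\sum v_i,x)-\sum\langle p_i,v_i\rangle$. By Hadamard's lemma, a translation of the $p_i$ depending on $(v,x)$ turns this into $F_R(y,x)-\sum\langle p_i,v_i\rangle$. This function has the same pairs as $F_R(y,\cdot)$.
\end{proof}

We can now prove the inequality for which this section was designed.

\begin{proposition}\label{sturm}
Let $i<j$, and consider the pairs $(\gamma_u,\gamma_v)$ of $P_{L'}$, over any field, with $i\le u<v\le j$. The sum of $k_v-k_u$ over these pairs is nonnegative.
\end{proposition}

\begin{proof}
Choose $T$ with $m\ge j$, and put $a_u(\lambda)=E(\gamma_u)+\pi\lambda k_u$. Call $\lambda$ regular if these $m$ numbers are distinct. For regular $\lambda$, let $\mathcal B_\lambda$ be the group of invertible matrices that are triangular for their order. Choose a regular $\Lambda$ so large that $k_u<k_v$ implies $a_u(\Lambda)<a_v(\Lambda)$.

For regular $0<\lambda<\lambda'$ we have
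\begin{equation}\label{borel}
\mathcal B_\lambda\subset\mathcal B_{\lambda'}\mathcal B_0.
\end{equation}
Indeed, an element of $\mathcal B_\lambda$ is a product of a diagonal matrix and elementary matrices, one for each allowed position, taken in any prescribed order. Since the $a_u$ are affine, an inequality $a_u(\lambda)<a_v(\lambda)$ also holds at $0$ or at $\lambda'$. So each of these factors lies in $\mathcal B_{\lambda'}$ or in $\mathcal B_0$.

The Morse--Smale condition is open, and the boundary matrix is locally constant where it holds. Hence there are regular values $0=\lambda_0<\dots<\lambda_l=\Lambda$ and matrices $\partial_1,\dots,\partial_l$ such that $\partial_s$ is a boundary matrix of $\{f_\lambda\le R'\}$ for all $\lambda\in[\lambda_{s-1},\lambda_s]$. The matrices $\partial_s$ and $\partial_{s+1}$ are conjugate under $\mathcal B_{\lambda_s}$. By \eqref{borel} and induction, $\partial_l=b'b\,\partial_1(b'b)^{-1}$ with $b'\in\mathcal B_\Lambda$ and $b\in\mathcal B_0$.

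So $\partial=b\,\partial_1b^{-1}=b'^{-1}\partial_l\,b'$ is triangular for the orders at both $0$ and $\Lambda$. It has the same normal form as $\partial_1$, and its $(u,v)$ entry vanishes unless $k_u\le k_v$.

Restrict all matrices to the indices $i,\dots,j$. This respects products of upper triangular matrices. Let $I$ and $J$ be the sets of first and second indices of the pairs in the statement. The only nonzero minor of size $|I|$ of the normal form is the one with rows $I$ and columns $J$. By the Cauchy--Binet formula, this minor of $\partial$ is nonzero too. Hence there is a bijection $\tau:J\to I$ with $\partial_{\tau(v),v}\ne0$ for all $v$. It follows that $\sum_Ik_u\le\sum_Jk_v$.
\end{proof}

\section{The topology of the core and the resolution}

A compact Lie group is \textit{$p$-toral} if its identity component is a torus and its group of components is a $p$-group.

\begin{theorem}\label{main}
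Let $L\subset H$ be $p$-toral. Then $P$ and $P_L$ have the same pairs over $\F_p$. In particular, the maps $H_*(P^a;\F_p)\to H_*(P^b;\F_p)$ and $H_*(P_L^a;\F_p)\to H_*(P_L^b;\F_p)$ have the same rank for all $a\le b\le\infty$. If $L$ is a torus, this holds over every field.
\end{theorem}

\begin{proof}
The group $L$ is the closure of an increasing union of finite $p$-groups. Their fixed point sets form a decreasing sequence of closed submanifolds, so they eventually equal $M^L$. It therefore suffices to compare $P_L$ and $P_{L'}$ when $L$ is normal in $L'\subset H$ and $\Gamma=L'/L$ has order $p$. The claim for tori over $\Q$ then follows by taking $p$ large, since the boundary matrix of a sublevel is a finite integer matrix.

The group $\Gamma$ acts on $P_L$ with fixed point set $P_{L'}$. Let $Q_i\subset P_L$ be a regular sublevel containing just the critical points $\gamma_1,\dots,\gamma_i$, and let $F_i=Q_i^\Gamma$. Put $\mathcal R=H^*(B\Gamma;\F_p)$. By equivariant Morse theory \cite{Wa}, $H^*_\Gamma(Q_i,Q_{i-1})$ is a free $\mathcal R$-module on a Thom class $\tau_i$ of degree $\ind_L\gamma_i$. Consider the maps
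\begin{equation}\label{maps}
H^*(Q_i,Q_{i-1})\longleftarrow H^*_\Gamma(Q_i,Q_{i-1})\longrightarrow\mathcal R\otimes H^*(F_i,F_{i-1}).
\end{equation}
The left one is onto. The right one is multiplication by the Euler class of a representation without fixed vectors. That class is a unit times a power of the polynomial generator of $\mathcal R$, so this map is injective.

The groups in \eqref{maps} are the $i$-th columns of the first pages of three spectral sequences, for the filtration $Q_0\subset\dots\subset Q_m$. The maps commute with the differentials, and the third sequence is $\mathcal R$ tensored with that of $P_{L'}$. We prove two statements by induction on $s$:

\smallskip
\noindent (a) On page $s$, the three $i$-th columns either all vanish or are all as on the first page.

\noindent (b) $k_u=k_v$ for each pair $(\gamma_u,\gamma_v)$ of $P_{L'}$ with $v-u<s$.
\smallskip

Suppose that columns $i$ and $j=i+s$ survive to page $s$. If $(\gamma_i,\gamma_j)$ is not a pair of $P_{L'}$, the differential $d_s$ between them vanishes in the third sequence. It then vanishes in the second by injectivity, and in the first by surjectivity.

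If $(\gamma_i,\gamma_j)$ is a pair of $P_{L'}$, then $\ind_{L'}\gamma_j=\ind_{L'}\gamma_i+1$, and $d_s\tau_i\ne0$. As $d_s\tau_i$ is a multiple of $\tau_j$, we get $\ind_L\gamma_j\le\ind_L\gamma_i+1$. By Lemma \ref{index} this says $k_j\le k_i$. On the other hand, Proposition \ref{sturm} and (b) give $k_j\ge k_i$. So equality holds, and $d_s\tau_i$ is a nonzero scalar multiple of $\tau_j$. Thus $d_s$ is an isomorphism between these columns in all three sequences.

This completes the induction, and shows that the same columns cancel for $P_L$ and for $P_{L'}$.
\end{proof}

To reach the core we need the codimension one strata of $M/G$. If $z$ lies over such a stratum, then $G_z$ acts transitively on the unit sphere in the orthogonal complement of $W_z^{G_z}$ in $W_z$. Suppose that a point of this sphere has isotropy group $H$. We call the tangent space $U$ of the sphere at that point a \textit{face representation} of $H$. A closed subgroup $L\subset H$ is \textit{full} if $U^L=U^H$ for every face representation $U$.

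\begin{lemma}\label{full}
If $L$ is full, then $P_L$ and $P_H$ have the same pairs over every field.
\end{lemma}

\begin{proof}
Consider the crossing number for $L\subset L'=H$. The horizontal vectors over an $s$-dimensional stratum of $M/G$ form a manifold of dimension $\dim M+s$. The geodesic flow adds one dimension. So almost every horizontal geodesic through $M_o$ misses the strata of codimension at least two. After translating by elements of $G$ near the identity, we may approximate $\gamma_i$ by such geodesics in $M^H$.

At a non-principal point $z$ of such a geodesic, $H$ is the isotropy group of the velocity. So $W_z$ is the sum of a face representation and a trivial one, and the geodesic has $k=0$. By \eqref{wind}, $k$ is continuous, so $k_i=0$. By Lemma \ref{index}, the inclusion $P_H\subset P_L$ then induces an isomorphism of the spectral sequences from the first page on.
\end{proof}

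We call a face \textit{odd quaternionic} if the following two conditions hold. First, the identity component of $G_z$ acts on the sphere as $Sp(n)$ on $S^{4n-1}$, $n\ge1$. In that case $U^{H_0}\cong\mathfrak{sp}(1)$, and $H/H_0$ acts on it through a finite subgroup of $SO(3)$. Second, this subgroup is cyclic of order $l$ or dihedral of order $2l$, with $l\ge3$ odd.

\begin{lemma}\label{sylow}
Let $T_H$ be a maximal torus of $H$.

\noindent $(a)$ If there is no odd quaternionic face, then $H$ has a full $2$-toral subgroup.

\noindent $(b)$ If $H$ is connected and $\dim U-\dim U^H$ is even for every face representation $U$, then $T_H$ is full.
\end{lemma}

\begin{proof}
The connected groups acting effectively and transitively on spheres of positive dimension are $SO(n)$, $U(n)$, $SU(n)$, $Sp(n)$, $Sp(n)U(1)$, $Sp(n)Sp(1)$, $G_2$, $Spin(7)$ and $Spin(9)$, with their standard actions \cite[7.13]{Be}. Their isotropy representations fall into two classes.

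For $SO(2n)$ with $n\ge2$, $Sp(n)Sp(1)$, $Spin(7)$ and $Spin(9)$, we have $U^{H_0}=0$, and $U^{T_H}$ is a line on which the Weyl group of $H_0$ acts nontrivially. In all other cases $U^{T_H}=U^{H_0}$. This space has dimension at most one, except for $Sp(n)$, where it has dimension three. Since $\dim U$ is odd in the first class, (b) follows.

Let $\mathcal W=N_H(T_H)/T_H$, which maps onto $H/H_0$. In both classes $U^H=(U^{T_H})^{\mathcal W}$. Let $L\subset N_H(T_H)$ be the preimage of a Sylow $2$-subgroup of $\mathcal W$. On a line, a finite group and its Sylow $2$-subgroup have the same fixed vectors. The same is true for a finite subgroup of $SO(3)$ on $\R^3$ if it is trivial, or cyclic of even order, or contains $\Z_2\times\Z_2$. The remaining subgroups are the excluded ones. So $L$ is full.
\end{proof}

The resolution is a bundle over $G/N(H)$ with fiber $\cM$. We give it a $G$-invariant metric that restricts to the given metric on this fiber. The critical geodesics in $M$, $\cM$ and $\rM$ are then identified.

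\begin{theorem}\label{core}
$(a)$ The path spaces of $\rM$ and $\cM$ have the same pairs over every field.

\noindent $(b)$ If there is no odd quaternionic face, in particular if $H/H_0$ is a $2$-group, then the path spaces of $M$, $\cM$ and $\rM$ have the same pairs over $\F_2$.

\noindent $(c)$ Under the hypothesis of Lemma \ref{sylow}$(b)$, they have the same pairs over every field.
\end{theorem}

\begin{proof}
The path space of the core is $P_H$. By \cite[Section 2]{GS}, the core of $\rM$ is the fiber $\cM$, and the isotropy groups of $\rM$ along it normalize $H$. So the face representations of $\rM$ are trivial, and (a) is Lemma \ref{full} for the trivial subgroup. Parts (b) and (c) now follow from Theorem \ref{main} and Lemmas \ref{full} and \ref{sylow}.
\end{proof}

These results already have content for linear actions.

\begin{corollary}
Let $H$ be a principal isotropy group of an orthogonal representation $V$ of $G$. For every $p$-toral $L\subset H$, the manifolds $G/H$ and $(G/H)^L$ have the same total Betti number over $\F_p$. If there is no odd quaternionic face, then $G/H$ and $N(H)/H$ have the same total Betti number over $\F_2$.
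\end{corollary}

\begin{proof}
Give the sphere $V\cup\{\infty\}$ an invariant metric that is Euclidean on a very large ball. For suitable $a$, straightening paths retracts $P_L^a$ onto $O^L$, for every $L\subset H$.
\end{proof}

We turn to ellipticity. Say that a space has \textit{polynomial growth} over $\F$ if the sum of its Betti numbers in degrees at most $n$ is bounded by a polynomial in $n$. A closed manifold whose components have finite fundamental groups is \textit{$\F$-elliptic} if their loop spaces have polynomial growth over $\F$. For $\F=\Q$ this is rational ellipticity, which is implied by ellipticity over any other field. The next lemma adapts to arbitrary fields a criterion used rationally in \cite{KR2}.

\begin{lemma}\label{growth}
Let $M$ be connected with finite fundamental group, and let $P$ be the space of paths from a finite union $O$ of principal orbits to $y$. Then $M$ is $\F$-elliptic if and only if the rank of $H_*(P^a;\F)\to H_*(P;\F)$ is bounded by a polynomial in $a$.
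\end{lemma}

\begin{proof}
Pass to the universal cover of $M$ and to the preimage of $O$, and lift the action of a finite cover of $G_0$. This leaves $P$ unchanged. So we may assume that $M$ is simply connected, and that $G=T^s\times G'$ with $G'$ simply connected. Treating the components of $O$ separately, we may also assume $O=Gx$.

We first show that the rank condition is equivalent to polynomial growth of $P$. One direction holds because $P^a$ has the homotopy type of a complex of dimension at most $C(a+1)$. The other is Gromov's argument \cite{Gr}, which we recall. Triangulate $M$ finely, with $O$ and $y$ as subcomplexes. The tuples $(x_0,\dots,x_l)$ with $x_0\in O$, $x_l=y$ and consecutive points in intersecting simplices form a cell complex of broken geodesics. For large $l$, its $n$-skeleton carries any given class in $H_n(P)$. In this skeleton at most $n$ of the $x_i$ are not vertices, so all but $2n$ segments lie in a fixed finite graph. Compose the paths with a smooth map that collapses this graph and is homotopic to the identity, and reconnect their ends along the homotopy. The class is now carried by paths of length at most $C(n+1)$. After reparametrization it lies in $P^{C'(n+1)^2}$.

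It remains to compare $P$ with $\Omega M$. If $\Omega M$ has polynomial growth, so has $P$, by the fibration $\Omega M\to P\to O$.

Suppose conversely that $P$ has polynomial growth. A principal orbit of a connected compact group in a closed simply connected manifold is a nilpotent space \cite[Theorem A]{KR1}. Hence so is $P$, the homotopy fiber of $O\to M$ (cf. \cite{HMR}). Thus every connected finite cover of $P$ is a tower of cyclic covers of prime order $q$, whose deck groups act unipotently on homology. If $q\ne\operatorname{char}\F$, such a step preserves the Betti numbers, by transfer. If $q=\operatorname{char}\F$, it multiplies them by at most $q$, since $\F[\Z_q]$ is filtered by trivial modules.

Let $Q$ be the homotopy fiber of the orbit map $G\to M$. It is a connected principal $G_x$-bundle over $P$, so by the above it has polynomial growth. It is also the loop space of the Borel construction of $M$, and $\pi_1Q\to\pi_1G=\Z^s$ is onto. Therefore $Q\simeq T^s\times Q'$, where $Q'$ is the homotopy fiber of $G'\to M$. Both $Q'$ and $\Omega G'$ have polynomial growth. By the principal fibration $\Omega G'\to\Omega M\to Q'$, so has $\Omega M$.
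\end{proof}

\begin{theorem}\label{ell}
Assume in each statement that the manifolds compared have finite fundamental groups.

\noindent $(a)$ Let $L\subset H$ be $p$-toral, and let $N$ be the component of $M^L$ through a point of $(M_o)^H$. Then $M$ is $\F_p$-elliptic if and only if $N$ is. If $L$ is a torus, this holds over every field.

\noindent $(b)$ For every field $\F$, the resolution $\rM$ is $\F$-elliptic if and only if $\cM$ is.

\noindent $(c)$ If there is no odd quaternionic face, then any two of $M$, $\cM$ and $\rM$ are simultaneously $\F_2$-elliptic. Under the hypothesis of Lemma \ref{sylow}$(b)$, this holds over every field.
\end{theorem}

\begin{proof}
Combine Lemma \ref{growth} with Theorems \ref{main} and \ref{core}. In (a), note that $O\cap N$ is a finite union of principal orbits of the identity component of the centralizer of $L$.
\end{proof}

For tori and $\F=\Q$, the passage from $M$ to $N$ in (a) is due to Allday \cite{Al}. We finally show that the prime $2$ in (c) cannot be replaced.

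\begin{theorem}\label{ex}
There are $SO(5)$-manifolds $M$ with $H=SO(3)$, and with $M$ and $\cM$ simply connected, of each of the following kinds.

\noindent $(a)$ Over every field of characteristic other than $2$, $M$ is elliptic and $\cM$ is not.

\noindent $(b)$ For a given odd prime $p$, $M$ is a homotopy sphere and $\cM$ is not $\F_p$-elliptic.

\noindent $(c)$ As in $(a)$ or $(b)$, with the roles of $M$ and $\cM$ exchanged.

\noindent In all cases $\rM$ is $\F$-elliptic exactly when $\cM$ is.
\end{theorem}

\begin{proof}
Let $\Sigma(a_1,\dots,a_{j+2})$, $j\ge2$, be the link of $\sum z_i^{a_i}=0$. By \cite{Bri}, it is a $(j-1)$-connected $(2j+1)$-manifold, and $H_j$ is the cokernel of $1-\prod t_i$ on $\bigotimes\Z[t_i]/(1+t_i+\dots+t_i^{a_i-1})$.

Such a manifold is not $\F$-elliptic if $b=b_j(\F)=b_{j+1}(\F)$ is at least $2$. Indeed, in the Serre spectral sequence of the path fibration, columns $j$ and $j+1$ can cancel only against columns $0$ and $2j+1$. So the Poincar\'e series $\omega(t)$ of the loop space satisfies
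\[
b\,(t^j+t^{j+1})\,\omega(t)\le(t+t^{2j})\,\omega(t)
\]
coefficientwise. If $\omega$ converges on $(0,1)$, letting $t\to1$ gives $b\le1$.

Let $q\ne p$ be an odd prime, and let $a$ be $(q,q)$ or $(p,q,q)$. Write $\Sigma_n=\Sigma(a,2,\dots,2)$, with $n\ge2$ twos. Its group $H_j$ is the cokernel of $1-(-1)^nh$, where $h$ is the product of the $t_i$ belonging to $a$. The eigenvalues $\mu$ of $h$ are roots of unity of odd order. The eigenvalue $1$ has multiplicity $q-1$ for $a=(q,q)$, and does not occur for $a=(p,q,q)$.

Let $n$ be odd. Then $H_j$ has order $|\prod(1+\mu)|$, and $1+\mu$ is an algebraic unit unless $\mu=1$. So $\Sigma_n$ is a $\Z[\frac12]$-homology sphere for $a=(q,q)$, and a homotopy sphere for $a=(p,q,q)$.

Let $n$ be even. For $a=(q,q)$ we have $b\ge q-1\ge2$ over every field. For $a=(p,q,q)$ the same bound holds over $\F_p$, since modulo $p$ we may put $t_1=1$.

Now let $SO(5)$ act on the last five coordinates of $\Sigma_5$ and of $\Sigma_6$. The principal isotropy group is $SO(3)$, and the cores are $\Sigma_2$ and $\Sigma_3$. This gives (a), (b) and (c). The resolutions fiber over the Grassmannian of planes in $\R^5$ with simply connected fiber, so Theorem \ref{ell}(b) applies to them.
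\end{proof}

Our method does not reach the core over $\F_2$ when there is an odd quaternionic face, because then no $2$-toral subgroup of $H$ is full. We expect that Theorem \ref{core}(b) remains true in that case. This would follow from a positive answer to the following question, which would also extend the theorem of \cite{Wie}.

\begin{problem}
Do the pairs of $P$ over $\F_2$ depend only on the metric space $M/G$ and on the images of $O$ and $y$ in it?
\end{problem}

\begin{thebibliography}{MMR}

\bibitem[Al]{Al} C. Allday, \emph{On the rational homotopy of fixed point sets of torus actions}, Topology 17 (1978).

\bibitem[Ba]{Ba} S. Barannikov, \emph{The framed Morse complex and its invariants}, Adv. Soviet Math. 21 (1994).

\bibitem[Be]{Be} A. Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem[BG]{BG} L. Biliotti and C. Gorodski, \emph{Polar actions on compact rank one symmetric spaces are taut}, arXiv:math/0512156.

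\bibitem[Bri]{Bri} E. Brieskorn, \emph{Beispiele zur Differentialtopologie von Singularit\"aten}, Invent. Math. 2 (1966).

\bibitem[Bru]{Bru} M. Brunella, \emph{On a theorem of Sikorav}, Enseign. Math. 37 (1991).

\bibitem[Du]{Du} J. J. Duistermaat, \emph{Convexity and tightness for restrictions of Hamiltonian functions to fixed point sets of an antisymplectic involution}, Trans. Amer. Math. Soc. 275 (1983).

\bibitem[FHT]{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas, \emph{Elliptic spaces}, Bull. Amer. Math. Soc. 25 (1991).

\bibitem[GT]{GT} C. Gorodski and G. Thorbergsson, \emph{Representations of compact Lie groups and the osculating spaces of their orbits}, arXiv:math/0203196.

\bibitem[Gr]{Gr} M. Gromov, \emph{Homotopical effects of dilatation}, J. Differential Geom. 13 (1978).

\bibitem[GS]{GS} K. Grove and C. Searle, \emph{Global $G$-manifold reductions and resolutions}, Ann. Global Anal. Geom. 18 (2000); arXiv:1207.4423.

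\bibitem[HMR]{HMR} P. Hilton, G. Mislin and J. Roitberg, \emph{Localization of nilpotent groups and spaces}, North-Holland, 1975.

\bibitem[KR1]{KR1} E. Khalili Samani and M. Radeschi, \emph{On the topology of leaves of singular Riemannian foliations}, arXiv:2203.15910.

\bibitem[KR2]{KR2} E. Khalili Samani and M. Radeschi, \emph{Rational ellipticity of $G$-manifolds from their quotients}, arXiv:2312.08202.

\bibitem[LM]{LM} F. Lalonde and D. McDuff, \emph{The classification of ruled symplectic $4$-manifolds}, Math. Res. Lett. 3 (1996).

\bibitem[LT]{LT} A. Lytchak and G. Thorbergsson, \emph{Curvature explosion in quotients and applications}, J. Differential Geom. 85 (2010).

\bibitem[MMR]{MMR} R. Mendes, A. Minuzzo and M. Radeschi, \emph{On the rational hyperbolicity problem}, arXiv:2512.23101.

\bibitem[Si]{Si} J.-C. Sikorav, \emph{Probl\`emes d'intersections et de points fixes en g\'eom\'etrie hamiltonienne}, Comment. Math. Helv. 62 (1987).

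\bibitem[Wa]{Wa} A. Wasserman, \emph{Equivariant differential topology}, Topology 8 (1969).

\bibitem[Wie]{Wie} S. Wiesendorf, \emph{Taut submanifolds and foliations}, arXiv:1112.5965.

\bibitem[Wil]{Wil} B. Wilking, \emph{Positively curved manifolds with symmetry}, Ann. of Math. 163 (2006).

\end{thebibliography}

\end{document}
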